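\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{TheoremSN}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

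\title{The optimal alphabet for codes from unit groups of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maire and Page obtained asymptotically good sum-rank codes over $\mat_d(\F_p)$
from units in division algebras of degree~$d$ over number fields, with
$p=d^{600+o(1)}$. They expected $\log p\asymp\log d$ to be the right order of
growth, and proposed to optimise the ball used in the construction. We show that
every prime $p\gg\sqrt d$ can be used, and that the codes exceed the
Gilbert--Varshamov bound when $p\gg d^2$. We then prove an isodiametric
inequality for the norm form of the algebra. It shows that, for the parameters
guaranteed by volumes and norms, the threshold $\sqrt d$ and our trade-off
between rate and distance are optimal among balls of any shape and of moderate
size. For the additive construction the threshold is optimal among all compact
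sets.
\end{abstract}

\maketitle

\section{Introduction}

The number field codes of Lenstra~\cite{Lenstra} and Guruswami~\cite{Guruswami}
are obtained by reducing the algebraic integers of a bounded region modulo prime
ideals. Their analysis has two steps: a volume bounds the rate, and a norm bounds
the minimum distance. Maire and Oggier~\cite{MO} set up this method for general
arithmetic groups. Maire and Page~\cite{MP} carried it out for the units of
reduced norm~$1$ in a division algebra of degree~$d$, with the sum-rank distance
of~\cite{sumrank}. They found asymptotically good codes over $\mat_d(\F_p)$ with
$\log p=600\log d+O(\log\log d)$, against
$\log p=\frac12\log d+O(\log\log d)$ for the additive group of a maximal order.

\smallskip

Three questions are raised in~\cite{MP}: whether the growth of $\log p$ has the
correct order, how far the constant can be lowered, and what is gained by
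changing the region~$\B$, called the ball. The first one is specific to number
fields. Over function fields, the sum-rank codes of Berardini and
Caruso~\cite{BC} (see also~\cite{BBGM}) are good over a field that does not
depend on~$d$.

\smallskip

We answer these questions for the \emph{designed} rate and distance, that is, the
values guaranteed by the volume and by the norm (Section~\ref{sec:construction}).
Our first result is a construction.

\begin{TheoremSN}
There is an absolute constant $C$ with the following property. Let $d\ge2$, let
$p$ be a prime and let $0<\delta<1$. If
\[
R=\Bigl(1-\frac1d\Bigr)(1-\delta)
-\frac{\frac12\log d-d^{-2}\log\bigl((1-\delta)\log p\bigr)+C}{\log p}
\]
is positive, then there are arbitrarily long codes over $\mat_d(\F_p)$, made of
units of reduced norm~$1$ in division algebras of degree~$d$, with designed rate
at least $R$ and designed relative distance at least~$\delta$.
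\end{TheoremSN}

Thus every prime $p\gg\sqrt d$ gives asymptotically good codes. They exceed the
Gilbert--Varshamov bound for $p\gg d^2$, and they approach the Singleton bound
$R=1-\delta$ when $d$ and $\log p/\log d$ tend to infinity.

\smallskip

Our second result is a converse. It involves the \emph{size} $H$ of the ball,
which is the largest value on $\B$ of the logarithm of the operator norm,
averaged over the infinite places. The balls of~\cite{MP} and of the theorem
above have $H=O(d\log p)$.

\begin{TheoremSN}
There is an absolute constant $c>0$ with the following property. Take any number
field, any division algebra of degree $d\ge2$ over it that is unramified at the
real places, any compact ball, and any residue field, of characteristic~$p$.
Suppose that the designed rate and the designed distance are positive. Then
\[
p\ge c\sqrt d\ \text{ for the additive group},\qquad
p\ge c\sqrt d\,(1+H)^{-1/d^2}\ \text{ for the unit group}.
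\]
\end{TheoremSN}

The last factor is bounded below unless $\B$ contains matrices whose norm is
doubly exponential in~$d^2$. We prove more precisely (Theorem~\ref{thm:converse})
that when $p$ splits totally and $H=O(d(1-\delta)\log p)$, no ball improves on the
formula for~$R$ except through the value of~$C$. In particular the slope $1-1/d$,
the term $\frac12\log d$ and the term in $\log\log p$ are all sharp.

\smallskip

The ball that we use is not a product over the infinite places. At each place
only one singular value is large, and we bound only the product of these large
values. This gains a logarithm at every place, which for large $p$ outweighs the
root discriminant. Logarithmic factors in the volumes of norm balls are well
known~\cite{GW}, and playing an unbounded local gain against a bounded root
discriminant is also the idea behind the recent counterexamples to the unit
distance and sum-product conjectures.

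\smallskip

The converse rests on an upper bound for the volume of a set whose differences
have bounded norm. For a single real matrix algebra, inequalities of this kind
are due to Chen~\cite{Chen} and Gressman~\cite{Gressman}, and the sharp inequality
for convex bodies is proved in~\cite{Schatten}. Like~\cite{Schatten} we use fibre
symmetrisation. Our situation differs in that the set is not convex, only a
product of determinants over arbitrarily many places is bounded, and the set may
lie in $\SL_d$, which symmetrisation does not preserve.

\smallskip

We stress what is not proved here. The converse concerns designed parameters: it
does not exclude that a code in small characteristic is good for a reason that
volumes and norms do not detect. We do not claim better parameters than those
available over function fields. Finally, our construction is no more effective
than that of~\cite{MP}, and we do not solve the decoding problem posed there.

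\medskip

Section~\ref{sec:construction} fixes the notation and defines the designed
parameters. Section~\ref{sec:volumes} contains the integration formulas and the
study of our ball. The first theorem is proved in Section~\ref{sec:mult}, which
ends with an explicit quaternion example. Section~\ref{sec:iso} establishes the
isodiametric inequality, and Section~\ref{sec:converse} deduces the second
theorem. All implied constants are absolute.

\section{The construction}\label{sec:construction}

Let $F$ be a number field of degree $n$, with absolute discriminant $\Delta_F$ and
root discriminant $\rd_F=\Delta_F^{1/n}$. Let $A$ be a central division algebra of
degree $d\ge2$ over $F$. We assume throughout that $A$ is unramified at the real
places, so that
\[
A\otimes_\Q\R=\prod_\sigma\mat_d(F_\sigma),
\]
where $\sigma$ runs over the infinite places. Put $n_\sigma=[F_\sigma:\R]$ and
$\N(x)=\prod_\sigma|\det x_\sigma|^{dn_\sigma}$. Let $\order$ be a maximal order
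of $A$ and $\order^1$ its group of elements of reduced norm~$1$. A nonzero
$x\in\order$ satisfies $\N(x)=|\order/x\order|$. If $e_\p$ is the local index of
$A$ at a prime $\p$, the absolute discriminant of $A$ is
\[
\Delta_A=\Delta_F^{d^2}\prod_\p\N(\p)^{d^2(1-1/e_\p)} .
\]
We consider two pairs made of a group $G$ and a lattice $\Gamma\subset G$:
\begin{enumerate}[\quad$\bullet$]
\item the \emph{additive} case, $G=\prod_\sigma\mat_d(F_\sigma)$ and $\Gamma=\order$;
\item the \emph{multiplicative} case, $G=\prod_\sigma\SL_d(F_\sigma)$ and
$\Gamma=\order^1$.
\end{enumerate}
Let $\|\cdot\|_2$ be the Frobenius norm, and let $\mu$ be the Haar measure on $G$
defined by the quadratic form $\sum_\sigma n_\sigma\|X_\sigma\|_2^2$ on its Lie
algebra. The covolumes are given in \cite[Sections 5.2 and 6.1]{MP}, the second
one being a case of Prasad's formula~\cite{Prasad}: we have
$\mu(G/\order)=\Delta_A^{1/2}$ and
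\begin{equation}\label{eq:prasad}
\mu(G/\order^1)=d^{n/2}\Bigl(\frac{\Delta_A}{\Delta_F}\Bigr)^{1/2}
\prod_{j=2}^d\zeta_F(j)\ \prod_\p\ \prod_{0<i<d,\ e_\p\nmid i}\bigl(1-\N(\p)^{-i}\bigr).
\end{equation}

\begin{lem}\label{lem:covol}
In both cases, $0\le\log\mu(G/\Gamma)\le\frac12\log\Delta_A+O(n\log d)$.
\end{lem}
\begin{proof}
The additive case is clear. In~\eqref{eq:prasad}, a ramified prime contributes at
least $2^{d^2/4}\ge2^{d-1}$ to $\Delta_A^{1/2}$, and at least $2^{-(d-1)}$ to the
last product. This gives the lower bound. The upper bound follows from
$\zeta_F(j)\le\zeta(j)^n$ and the convergence of $\prod_{j\ge2}\zeta(j)$.
\end{proof}

Let $S$ be a set of $s\ge1$ primes of $F$, unramified in $A$, all with residue
field $\F_{q_0}$ of characteristic~$p$. Note that $s\log q_0\le n\log p$.
Reduction modulo the primes of $S$ gives a map
$\Theta\colon\order\to\mat_d(\F_{q_0})^s$. The sum-rank distance on the target is
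$d_R(u,v)=\sum_\p\rk(u_\p-v_\p)$. As in~\cite{MP}, the length is $N=ds$ and we put
$q=q_0^d$, so that a code $\Co$ has rate $N^{-1}\log_q|\Co|$ and relative
distance $d_R(\Co)/N$.

Given a compact set $\B\subset G$ of positive measure, the code $\Co$ is
$\Theta(\Gamma\cap\B')$, where $\B'$ is a left translate of $\B$ containing as
many points of $\Gamma$ as possible. We define the \emph{norm diameter}
\[
M(\B)=\max_{x,y\in\B}\N(x-y),
\]
and the \emph{designed rate} and \emph{designed relative distance}
\[
R^*=\frac1N\log_q\frac{\mu(\B)}{\mu(G/\Gamma)},\qquad
\delta^*=1-\frac1N\log_qM(\B).
\]
The following lemma summarises the method of \cite{Lenstra,MO,MP}.

\begin{lem}\label{lem:designed}
If $\delta^*>0$, then $\Co$ has rate at least $R^*$ and relative distance at
least~$\delta^*$.
\end{lem}
\begin{proof}
Left translation in $G$ preserves $\N(x-y)$, so $M(\B')=M(\B)$. Let $x\ne y$ in
$\Gamma\cap\B'$ and $z=x-y$. If $z$ has rank $r_\p$ modulo $\p$, then
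$|\order/(z\order+\p\order)|=q^{d-r_\p}$. The Chinese remainder theorem gives
\[
M(\B)\ge|\order/z\order|\ge q^{N-d_R(\Theta(x),\Theta(y))} .
\]
Hence $d_R(\Theta(x),\Theta(y))\ge\delta^*N$, and $\Theta$ is injective on
$\Gamma\cap\B'$. Finally, the mean number of points of $\Gamma$ in a translate of
$\B$ is $\mu(\B)/\mu(G/\Gamma)$.
\end{proof}

For a real or complex matrix $x$ we write $s_1(x)\ge\dots\ge s_d(x)$ for its
singular values, and $a_i(x)=\log s_i(x)\in[-\infty,\infty)$. With
$a^+=\max(a,0)$, the \emph{size} of $\B$ is
\[
H(\B)=\max_{x\in\B}\frac1n\sum_\sigma a_1(x_\sigma)^+ .
\]
We use $M$ and $H$ for arbitrary nonempty compact subsets of
$\prod_\sigma\mat_d(F_\sigma)$.

\section{Volumes}\label{sec:volumes}

\subsection{Level sets of the determinant}\label{sec:leray}
Let $\K$ be $\R$ or $\C$, and $\beta=[\K:\R]$. We give $\K$ and $\mat_d(\K)$ their
usual Lebesgue measures. For $z\in\K$ let $V_z=\{x\in\mat_d(\K)\mid\det x=z\}$.
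The determinant is a submersion on the open set $\Omega$ of matrices of rank at
least $d-1$. There is therefore a unique family of measures $\nu_z$ on
$V_z\cap\Omega$ such that, for $f$ continuous with compact support in $\Omega$,
the function $z\mapsto\int f\,d\nu_z$ is continuous and has integral $\int f\,dx$.
We view $\nu_z$ as a measure on $V_z$. It has the following properties.
\begin{enumerate}[(i)]
\item If $|\det g|=|\det h|=1$, the map $x\mapsto gxh$ sends $\nu_z$ to
$\nu_{z\det(gh)}$. Transposition preserves $\nu_z$. Both facts follow from
uniqueness.
\item Write $x=(x',v)$, where $v$ is the last column, so that
$\det x=\ell_{x'}(v)$ for a linear form $\ell_{x'}$. Then $\nu_z$ is the integral,
with respect to $\|\ell_{x'}\|^{-\beta}dx'$, of the Lebesgue measures of the
hyperplanes $\{\ell_{x'}=z\}$. The locus $\ell_{x'}=0$ has codimension $2$ over
$\K$ in $\mat_d(\K)$, so it is negligible.
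\item The measure $\nu_1$ is a Haar measure on $\SL_d(\K)$. Since the differential
of $\det$ at the identity has norm $\sqrt d$, we have
$\mu=\beta^{\beta(d^2-1)/2}d^{\beta/2}\nu_1=e^{O(d^2)}\nu_1$. Similarly
$\mu=e^{O(d^2)}dx$ on $\mat_d(\K)$.
\end{enumerate}

Put $D=\prod_{i<j}(s_i^2-s_j^2)$. To bound $D$ from below we use the intervals
\[
I_i=\Bigl[1-\frac{2i-1}{2d},\,1-\frac{2i-2}{2d}\Bigr]\subset[0,1]\qquad(1\le i\le d).
\]
If $i<j$, $a_i\in I_i$ and $a_j\in I_j$, then
$s_i^2-s_j^2\ge2(a_i-a_j)\ge(j-i)/d$. Hence, for any set of indices $J$ such that
$a_i\in I_i$ for all $i\in J$,
\begin{equation}\label{eq:vdm}
\prod_{i<j\text{ in }J}(s_i^2-s_j^2)\ \ge\ \prod_{1\le i<j\le d}\frac{j-i}d
\ =\ \prod_{k=1}^{d-1}\frac{k!}{d^k}\ \ge\ e^{-d^2}.
\end{equation}

\begin{propo}\label{prop:weyl}
There is a constant $\kappa=\kappa(d,\K)$ with
$\log\kappa=-\frac\beta2d^2\log d+O(d^2)$ such that, on the domain
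$s_1\ge\dots\ge s_d$:
\begin{enumerate}[(1)]
\item the image of $dx$ under $(a_1,\dots,a_d)$ has density
$\kappa D^\beta(s_1\cdots s_d)^\beta$;
\item the image of $\nu_z$ under $(a_1,\dots,a_{d-1})$ has density
$\kappa D^\beta/\omega$, where $s_d=|z|/(s_1\cdots s_{d-1})$, and $\omega=2$ if
$\K=\R$, $\omega=2\pi$ if $\K=\C$.
\end{enumerate}
\end{propo}
\begin{proof}
Statement (1), for some $\kappa>0$, is the integration formula for singular values
\cite[Proposition 4.1.3]{AGZ}. Applied to $\exp(-d\|x\|_2^2)$ it gives
\[
(\pi/d)^{\beta d^2/2}=\kappa I,\qquad
I=\int e^{-d\sum s_i^2}\,D^\beta\prod_is_i^{\beta-1}\,ds .
\]
Restricting to $a_i\in I_i$ and using~\eqref{eq:vdm}, we get $I\ge e^{-O(d^2)}$.
On the other hand $D\le\prod_i(1+s_i^2)^{d-1}$ and $(1+s^2)^2\le16e^{s^2/2}$, so
\[
I\le\Bigl(\int_0^\infty e^{-ds^2}(1+s^2)^{2d}\,ds\Bigr)^d\le e^{O(d^2)} .
\]
This proves the estimate for $\kappa$.

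For (2), replace the variable $a_d$ by $r=s_1\cdots s_d=|\det x|$. The measure in
(1) becomes $\kappa D^\beta\,da_1\cdots da_{d-1}\,r^{\beta-1}dr$. The image of $dz$
under $z\mapsto|z|$ is $\omega r^{\beta-1}dr$, and by (i) the image of $\nu_z$
depends only on $|z|$. So the two measures in (2) give the same integral to a
continuous compactly supported function of $(a_1,\dots,a_{d-1})$, for almost
all~$z$. Both integrals are continuous in $z$, hence they agree for all~$z$.
\end{proof}

\subsection{Volume of a ball}
Suppose that $F$ is totally real, so that $G=\SL_d(\R)^n$. For $t\ge4$ put
$\alpha=1+d(t-1)/2$ and
\[
\B(t)=\Bigl\{x\in G\ \Big|\ a_2(x_\sigma)\le1\le a_1(x_\sigma)\text{ for all }\sigma,\quad
\sum_\sigma a_1(x_\sigma)\le n\alpha\Bigr\}.
\]
This set is compact, and $H(\B(t))\le\alpha\le dt$.

\begin{propo}\label{prop:ball}
We have $M(\B(t))\le(2e^t)^{nd^2}$ and
\[
\log\mu(\B(t))\ge nd(d-1)t+(n-1)\log t-\frac{nd^2}2\log d-O(nd^2).
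\]
\end{propo}
\begin{proof}
Let $x,y$ be the components at one place of two elements of $\B(t)$. The
inequalities $s_{i+j-1}(x-y)\le s_i(x)+s_j(y)$ \cite[Theorem 3.3.16]{HJ} give
\[
s_1(x-y)\le2\max(s_1(x),s_1(y)),\qquad s_2(x-y)\le2\min(s_1(x),s_1(y)),
\]
and $s_i(x-y)\le2e$ for $i\ge3$. Therefore
$|\det(x-y)|\le2^de^{d-2}s_1(x)s_1(y)$. We multiply over the places and use
$2\alpha+d-2=dt$ to obtain the first claim.

For the volume, we restrict at each place to $a_1\ge2$ and $a_i\in I_i$ for
$2\le i\le d-1$. Then $a_d=-\sum_{i<d}a_i\le-2$. We have
$s_1^2-s_j^2\ge s_1^2/2$ for $j\ge2$, and $s_i^2-s_d^2\ge1/2$ for $i<d$. Together
with~\eqref{eq:vdm} this gives $D\ge\exp(2(d-1)a_1-O(d^2))$. We integrate over
$a_2,\dots,a_{d-1}$ using Proposition~\ref{prop:weyl}(2) and (iii), and find
\[
\mu(\B(t))\ge\kappa^ne^{-O(nd^2)}\int_P\exp\Bigl(2(d-1)\sum_\sigma b_\sigma\Bigr)\,db,
\]
where $P$ is the set of $b\in[2,\infty)^n$ with
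$n(\alpha-1)\le\sum_\sigma b_\sigma\le n\alpha$. On $P$ the integrand is at least
$\exp(nd(d-1)(t-1))$. Since $\alpha\ge t\ge4$, the volume of $P$ is
\[
\frac{n^n}{n!}\bigl((\alpha-2)^n-(\alpha-3)^n\bigr)\ge(\alpha-2)^{n-1}\ge(t/2)^{n-1}.
\qedhere
\]
\end{proof}

\section{Multiplicative construction}\label{sec:mult}

\subsection{Analysis of the code}
We need towers in which a prescribed prime splits. The argument is standard.

\begin{lem}\label{lem:tower}
Let $k$ be a real quadratic field in which at least ten primes ramify, and let $p$
be a prime that splits in~$k$. There are totally real fields $F$ of arbitrarily
large degree, with $\rd_F=\rd_k$, in which $p$ splits totally. Moreover, for every
prime $p>71$ there is such a field $k$ with $\rd_k=O(1)$.
\end{lem}
\begin{proof}
Let $T$ be the set of the two primes of $k$ above $p$, and let $\rho$ be the
$2$-rank of the $T$-class group of $k$. By the Golod--Shafarevich criterion (see
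\cite[Section 5]{TV}), the maximal pro-$2$ extension of $k$ that is unramified at
all places and totally split at $T$ is infinite if
$\rho\ge2+2\sqrt{r_1+r_2+|T|+1}=2+2\sqrt5$. By genus theory the class group of $k$
has $2$-rank at least $8$. The product of the two primes of $T$ is principal, so
$\rho\ge7$ and the criterion applies.

For the last claim, split the twenty primes up to $71$ into two sets of ten, with
products $m_1$ and $m_2$. One of $m_1$, $m_2$, $m_1m_2$ is a nonzero square
modulo~$p$, and we adjoin its square root to~$\Q$.
\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge2$, let
$p$ be a prime, let $0<\delta<1$ and put $\lambda=(1-\delta)\log p$. Suppose that
\[
R=\frac1{\log p}\Bigl(\Bigl(1-\frac1d\Bigr)\lambda+\frac{\log\lambda}{d^2}
-\frac12\log d-C\Bigr)>0 .
\]
Then there are multiplicative codes over $\mat_d(\F_p)$ of arbitrarily large
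length with $R^*\ge R$, $\delta^*\ge\delta$ and $H(\B)\le d\lambda$.
\end{thm}
\begin{proof}
Put $t=\lambda-\log2$. If $C$ is large enough, the condition $R>0$ forces $t\ge4$
and $p>71$. Take $F$ as in Lemma~\ref{lem:tower}, of degree $n\ge\log t$. Let $A$
be the division algebra with invariant $1/d$ at one prime above $2$, invariant
$-1/d$ at one prime above $3$, and no other ramification
\cite[Section 32]{Reiner}. Then $\Delta_A\le(6\rd_F)^{nd^2}$, and
Lemma~\ref{lem:covol} gives $\log\mu(G/\Gamma)=O(nd^2)$.

Let $S$ be the set of primes above $p$, so that $N\log q=nd^2\log p$, and take
$\B=\B(t)$. By Proposition~\ref{prop:ball} we have
$\log M(\B)\le nd^2\lambda$, that is $\delta^*\ge\delta$. Since
$(n-1)\log t\ge n\log t-n$, the same proposition gives
\[
R^*\log p\ge\Bigl(1-\frac1d\Bigr)t+\frac{\log t}{d^2}-\frac12\log d-O(1).
\]
Replacing $t$ by $\lambda$ changes the right-hand side by $O(1)$.
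\end{proof}

Recall that the Gilbert--Varshamov bound is
$R_{\rm GV}(\delta)=1-\lim N^{-1}\log_qV$, where $V$ is the number of words of
sum-rank weight at most $\delta N$.

\begin{cor}\label{cor:GV}
There is an absolute constant $C'$ such that, for all $d\ge2$:
\begin{enumerate}[(1)]
\item for every prime $p\ge C'\sqrt d$, there is an asymptotically good family of
multiplicative codes over $\mat_d(\F_p)$;
\item for every prime $p\ge C'd^2$, there is such a family exceeding the
Gilbert--Varshamov bound.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), let $\delta$ tend to $0$ in Theorem~\ref{thm:main}, and note that
$\frac d{d-1}(\frac12\log d+C)=\frac12\log d+O(1)$.

For (2), let $\delta=k/d$ with $k$ an integer. The matrices of rank $k$ whose upper
left $k\times k$ block is invertible number
$|\GL_k(\F_p)|\,p^{2k(d-k)}\ge\frac14p^{k(2d-k)}$. Hence
$R_{\rm GV}(\delta)\le(1-\delta)^2+O(1/\log p)$, and
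\[
R-R_{\rm GV}(\delta)\ge\frac{(d-k)(k-1)}{d^2}
+\frac{d^{-2}\log\lambda-\frac12\log d-O(1)}{\log p}\cdot
\]
If $d\ge3$, take $k=\lfloor d/2\rfloor+1$. The first term is at least
$(d-2)/(4d)$, so it suffices that $\log p\ge2\log d+O(1)$. If $d=2$, take $k=1$.
The first term vanishes, and the second one is positive for $p$ large.
\end{proof}

\begin{rmk}
For fixed $d$ and $\delta$ and for $p$ large, we get $R>(1-1/d)(1-\delta)$. The
correction term, which for algebraic geometry codes is a loss caused by the genus,
is here a gain.
\end{rmk}

\subsection{Quaternion case}
To obtain a small explicit alphabet for $d=2$, a product ball is enough. Take $F$
and $p$ as in Lemma~\ref{lem:tower}. Let $A$ be the quaternion algebra ramified
exactly at two primes above $p$, and let $S$ consist of the $n-2$ other primes
above~$p$. For $T>2$ let $\B$ be the set of $x\in\SL_2(\R)^n$ with
$\|x_\sigma\|_2^2\le T$ for all $\sigma$. The formula of \cite[Section 5.4]{MP},
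with $T=2\cosh2t$, and~\eqref{eq:prasad} give
\[
\mu(\B)=\bigl(\sqrt2\pi^2(T-2)\bigr)^n,\qquad
\mu(G/\order^1)\le\bigl(\sqrt2\,\rd_F^{3/2}\pi^2/6\bigr)^n(p-1)^2 .
\]
At each place, $|\det(x-y)|=|2-\tr(x^{-1}y)|\le T+2$. As $n\to\infty$ we obtain
\[
\liminf R^*\ge\frac{\log\bigl(6(T-2)\rd_F^{-3/2}\bigr)}{4\log p},\qquad
\liminf\delta^*\ge1-\frac{\log(T+2)}{2\log p}\cdot
\]
Both bounds can be made positive when $p^2>4+\rd_F^{3/2}/6$. For
$k=\Q(\sqrt{2\cdot3\cdot5\cdots29})$ we have $\rd_k<160869$. Thus every prime
$p>3280$ that splits in $k$ gives asymptotically good codes, with $q=p^2$. The
explicit example of~\cite{MP} requires $q\ge163^{40}$.

\section{An isodiametric inequality}\label{sec:iso}

The field $F$ is again arbitrary. This section proves the following result.

\begin{thm}\label{thm:iso}
Let $\B\subset G$ be compact, with $\mu(\B)\ge1$. In the additive case,
\[
\log\mu(\B)\le\log M(\B)-\frac{nd^2}2\log d+O(nd^2).
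\]
In the multiplicative case,
\[
\log\mu(\B)\le\Bigl(1-\frac1d\Bigr)\log M(\B)+n\log\bigl(1+H(\B)\bigr)
-\frac{nd^2}2\log d+O(nd^2).
\]
\end{thm}

We first replace $\B$ by a set that is invariant under rotations on both sides. In
the multiplicative case this moves $\B$ from $\SL_d=V_1$ to the cone $V_0$ of
singular matrices. For an invariant set, the problem becomes an inequality between
singular values.

\subsection{Symmetrisation}
Let $W=\prod_\sigma W_\sigma$, where each $W_\sigma$ is one of $\mat_d(F_\sigma)$,
$V_0$, $V_1$, with the measure $dx$, $\nu_0$, $\nu_1$ respectively. Let $\nu$ be
the product measure. A \emph{reflection} is a map $\tau$ that multiplies one
component $x_\sigma$, on the right or on the left, by $1-2uu^*$ for a unit vector
$u\in F_\sigma^d$.

By (i) of Section~\ref{sec:leray}, in studying one reflection we may assume that
it changes the sign of the last column $v$ of $x_\sigma$. We write $x=(x',v)$,
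where $x'$ collects the other columns of $x_\sigma$ and the other components. For
a compact set $E\subset W$ we define
\[
E^\tau=\Bigl\{\Bigl(x',\frac{v-w}2\Bigr)\ \Big|\ (x',v)\in E,\ (x',w)\in E\Bigr\}.
\]
This set is compact. It lies in $W$ if $W_\sigma\ne V_1$. If $W_\sigma=V_1$, it lies
in the product obtained by replacing this factor by $V_0$, because $\det x_\sigma$
is linear in~$v$.

\begin{lem}\label{lem:sym}
We have $\nu(E^\tau)\ge\nu(E)$, $M(E^\tau)\le M(E)$ and $H(E^\tau)\le H(E)$.
\end{lem}
\begin{proof}
By Fubini's theorem or by (ii), $\nu(E)$ is an integral over $x'$ of the Lebesgue
measure of the fibre $E_{x'}$. The weight in this integral is the same for $V_0$
and $V_1$, whose fibres are parallel hyperplanes. The fibre of $E^\tau$ is
$\frac12(E_{x'}-E_{x'})$, so the Brunn--Minkowski inequality gives the first claim.

Take two points $(x',\frac{v-w}2)$ and $(y',\frac{v_1-w_1}2)$ of $E^\tau$. The
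determinant of their difference at $\sigma$ is
$\frac12(\ell_{x'-y'}(v-v_1)-\ell_{x'-y'}(w-w_1))$, and the determinants at the
other places depend only on $x'-y'$. So the norm of the difference is at most that
of $(x',v)-(y',v_1)$ or that of $(x',w)-(y',w_1)$. This gives the second claim.

The third claim follows in the same way, since $s_1$ is a norm invariant under
$\tau$ and $(x',\frac{v-w}2)$ is the midpoint of $(x',v)$ and $\tau(x',w)$.
\end{proof}

From now on we treat the two cases together. In the additive case we put $\eps=0$
and $W=\prod_\sigma\mat_d(F_\sigma)$. In the multiplicative case we put $\eps=1$
and $W=\prod_\sigma V_0$. Let
\[
w_i=2(d-i)+1-\eps\qquad(1\le i\le d-\eps),
\]
and $\kappa_\sigma=\kappa(d,F_\sigma)$. Since $D\le\prod_{i<d}s_i^{2(d-i)}$,
Proposition~\ref{prop:weyl} shows that the image of the measure of $W_\sigma$ under
$(a_1,\dots,a_{d-\eps})$ has density at most
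\begin{equation}\label{eq:density}
\kappa_\sigma\exp\Bigl(n_\sigma\sum_iw_ia_i\Bigr).
\end{equation}
The $w_i$ are positive. Hence $\nu$ is finite on compact subsets of $W$, and the
functions $a_i(x_\sigma)$, $i\le d-\eps$, are integrable on them.

\begin{propo}\label{prop:invariant}
Let $\B\subset G$ be compact of positive measure. There is a compact set
$E\subset W$, stable under all reflections, with $\nu(E)\ge\nu(\B)$,
$M(E)\le M(\B)$ and $H(E)\le H(\B)$.
\end{propo}
\begin{proof}
Let $\mathcal F$ be the family of nonempty compact subsets $E\subset W$ with
$M(E)\le M(\B)$ and $H(E)\le H(\B)$. It contains a set of measure at least
$\nu(\B)$: take $\B$ itself if $\eps=0$, and symmetrise once at each place if
$\eps=1$. The bound on $H$ confines all members of $\mathcal F$ to one compact set
$Z$, and both conditions are closed. So $\mathcal F$ is compact for the Hausdorff
distance. For every continuous $\varphi\ge0$ on $Z$, the map
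$E\mapsto\int_E\varphi\,d\nu$ is upper semicontinuous on $\mathcal F$. We can
therefore choose $E_0\in\mathcal F$ of maximal measure which, among the sets of
maximal measure, minimises
\[
Q(E)=\int_E\sum_\sigma\|x_\sigma\|_2^2\,d\nu .
\]
For the second choice, take for $\varphi$ a large constant minus
$\sum_\sigma\|x_\sigma\|_2^2$.

Let $\tau$ be a reflection. By Lemma~\ref{lem:sym}, $E_0^\tau$ belongs to
$\mathcal F$ and also has maximal measure. So the Brunn--Minkowski inequality is an
equality on almost every fibre. By the equality case \cite[Theorem 7.1]{Gardner},
almost every fibre $\Phi$ of $E_0$ of positive measure is a convex body and is a
translate of $-\Phi$. If $c$ is its centre, the corresponding fibre of $E_0^\tau$
is $\Phi-c$, and
\[
\int_{\Phi-c}\|v\|^2dv=\int_\Phi\|v\|^2dv-\|c\|^2\operatorname{vol}(\Phi).
\]
As $Q(E_0)$ is minimal, we have $c=0$ for almost all these fibres. Thus the
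restriction of $\nu$ to $E_0$ is invariant under every reflection. We take for $E$
its support.
\end{proof}

\begin{lem}\label{lem:opposite}
If $E\subset W$ is compact and stable under all reflections, then for all
$x,y\in E$,
\[
\log M(E)\ge d\sum_\sigma n_\sigma\sum_{i=1}^d
\max\bigl(a_i(x_\sigma),a_{d+1-i}(y_\sigma)\bigr).
\]
\end{lem}
\begin{proof}
The matrices $1-2uu^*$ generate the orthogonal group in the real case. In the
complex case they generate a noncentral normal subgroup of the unitary group, which
contains $\SU_d$. At each place separately, we may therefore assume that $x_\sigma$
and $y_\sigma$ are diagonal, with entries $\xi_i$ and $\eta_i$ such that
$|\xi_i|=s_i(x_\sigma)$ and $|\eta_i|=s_{d+1-i}(y_\sigma)$. We may also change the
sign of any $\eta_i$, and one of the two signs gives
$|\xi_i-\eta_i|\ge\max(|\xi_i|,|\eta_i|)$.
\end{proof}

\subsection{An inequality for singular values}
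We now compare the sum in Lemma~\ref{lem:opposite} with the exponent
in~\eqref{eq:density}. Let $J=\{1+\eps,\dots,d-\eps\}$.

\begin{lem}\label{lem:slack}
Let $a=(a_1\ge\dots\ge a_d)$ be a random vector such that $a_1,\dots,a_{d-\eps}$ are
integrable, and $a_d=-\infty$ if $\eps=1$. Let $a'$ be an independent copy of $a$,
and let $m$ be a median of $a_{\lceil d/2\rceil}$. Then
\[
(d-\eps)\sum_{i=1}^d\E\max(a_i,a'_{d+1-i})-\sum_{i=1}^{d-\eps}w_i\,\E a_i
\ \ge\ \frac18\sum_{i\in J}\E|a_i-m| .
\]
\end{lem}
\begin{proof}
For $t\in\R$, let $k$ and $k'$ be the numbers of coordinates of $a$ and $a'$ that
exceed~$t$. The number of $i$ with $\max(a_i,a'_{d+1-i})>t$ is $\min(k+k',d)$, and
$\sum_{i\le k}w_i=k(2d-k-\eps)$. We write each real number $u$ as
$\int(\mathbf 1_{u>t}-\mathbf 1_{0>t})\,dt$. The terms $\mathbf 1_{0>t}$ cancel
because $\sum_iw_i=d(d-\eps)$. Hence the left-hand side equals $\int\E\psi(t)\,dt$,
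where
\begin{align*}
\psi(t)&=(d-\eps)\min(k+k',d)-\tfrac12k(2d-k-\eps)-\tfrac12k'(2d-k'-\eps)\\
&=\min\bigl(g(k)+g(k'),\ g(d-k)+g(d-k')\bigr),\qquad g(j)=\tfrac12j(j-\eps).
\end{align*}
For integers $j\ge0$ we have $g(j)\ge\frac12(j-\eps)^+$. In particular $\psi\ge0$,
and $g(j)\ge|J|/4$ when $j\ge d/2$. Moreover
\[
g(k)\ge\tfrac12\,\bigl|\{i\in J\mid a_i>t\}\bigr|,\qquad
g(d-k)\ge\tfrac12\,\bigl|\{i\in J\mid a_i\le t\}\bigr| .
\]
If $t>m$, then $k'\le d/2$ with probability at least $1/2$, and on this event
$\psi(t)\ge\frac14|\{i\in J\mid a_i>t\}|$. If $t<m$, then $k'\ge d/2$ with
probability at least $1/2$, and on this event
$\psi(t)\ge\frac14|\{i\in J\mid a_i\le t\}|$. By independence,
\[
\int\E\psi(t)\,dt\ge\frac18\sum_{i\in J}
\Bigl(\int_m^\infty\Pr(a_i>t)\,dt+\int_{-\infty}^m\Pr(a_i\le t)\,dt\Bigr)
=\frac18\sum_{i\in J}\E|a_i-m| .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
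Let $E$ be given by Proposition~\ref{prop:invariant}, and write $H=H(\B)$. By (iii),
\begin{equation}\label{eq:EB}
\log\nu(E)\ge\log\mu(\B)-O(nd^2)\ge-O(nd^2).
\end{equation}
Let $X$ be a random point of $E$, with law proportional to $\nu$. Suppose that
$U_\sigma$ are functions on the $W_\sigma$ such that $U_\sigma(X_\sigma)$ is
integrable and $e^{-U_\sigma}$ has integral at most~$1$. Then
$\nu(E)\,\E\exp(-\sum_\sigma U_\sigma(X_\sigma))\le1$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log\nu(E)\le\sum_\sigma\E\,U_\sigma(X_\sigma).
\end{equation}
Let $m_\sigma$ be a median of $a_{\lceil d/2\rceil}(X_\sigma)$, and take
\[
U_\sigma=\log\kappa_\sigma+n_\sigma\sum_iw_ia_i
+\sum_{i\in J}\Bigl(\frac{|a_i-m_\sigma|}8+\log16\Bigr)
+\eps\Bigl(\frac{|a_1|}{1+H}+\log(2+2H)\Bigr).
\]
The condition on $e^{-U_\sigma}$ follows from~\eqref{eq:density} and from
$\int_\R e^{-|u|/L}du=2L$. We apply Lemma~\ref{lem:slack} at each place, and then
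Lemma~\ref{lem:opposite} to $X$ and an independent copy of~$X$. Since
$n_\sigma\ge1$, we get
\[
\sum_\sigma\E\Bigl(n_\sigma\sum_iw_ia_i(X_\sigma)
+\frac18\sum_{i\in J}|a_i(X_\sigma)-m_\sigma|\Bigr)\le\frac{d-\eps}d\log M(E).
\]
There are at most $n$ places, and
$\sum_\sigma\log\kappa_\sigma=-\frac12nd^2\log d+O(nd^2)$. So~\eqref{eq:jensen} gives
\begin{multline}\label{eq:almost}
\log\nu(E)\le\Bigl(1-\frac\eps d\Bigr)\log M(\B)-\frac{nd^2}2\log d+O(nd^2)\\
+\eps\Bigl(n\log(1+H)+\frac1{1+H}\sum_\sigma\E|a_1(X_\sigma)|\Bigr).
\end{multline}
With~\eqref{eq:EB}, this settles the additive case.

In the multiplicative case it remains to bound the last sum.
Integrating~\eqref{eq:density} over $a_i\le a_1$ for $2\le i\le d-1$, we see that
the image of $\nu_0$ under $a_1$ has density at most $\kappa_\sigma e^{ba_1}$, where
$b=n_\sigma d(d-1)$ satisfies $2\le b\le2d^2-2$. Put
\[
U'_\sigma=\log(2\kappa_\sigma)+2d^2a_1^+-|a_1| .
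\]
For every real $u$ we have $bu-2d^2u^++|u|\le-|u|$, so $e^{-U'_\sigma}$ has integral
at most~$1$. Applying~\eqref{eq:jensen} to the $U'_\sigma$ and using~\eqref{eq:EB},
we obtain
\[
\sum_\sigma\E|a_1(X_\sigma)|\le\sum_\sigma\log(2\kappa_\sigma)+2d^2nH-\log\nu(E)
\le O\bigl(nd^2(1+H)\bigr).
\]
Inserting this in~\eqref{eq:almost} completes the proof.\qed

\section{Optimality of the alphabet}\label{sec:converse}

\begin{thm}\label{thm:converse}
There is an absolute constant $C$ with the following property. Let $F$, $A$, $S$
and $\B$ be as in Section~\ref{sec:construction}, and suppose that $R^*\ge0$. In the
additive case,
\[
R^*\le1-\delta^*-\frac n{s\log q_0}\Bigl(\frac12\log d-C\Bigr).
\]
In the multiplicative case,
\[
R^*\le\Bigl(1-\frac1d\Bigr)(1-\delta^*)
-\frac n{s\log q_0}\Bigl(\frac12\log d-\frac{\log(1+H(\B))}{d^2}-C\Bigr).
\]
If moreover $\delta^*\ge0$, then $p\ge e^{-C}\sqrt d$ in the additive case, and
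$p\ge e^{-C}\sqrt d\,(1+H(\B))^{-1/d^2}$ in the multiplicative case.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:covol} we have $0\le R^*N\log q\le\log\mu(\B)$, so
Theorem~\ref{thm:iso} applies. We substitute $\log M(\B)=(1-\delta^*)N\log q$ and
divide by $N\log q=d^2s\log q_0$, which gives the two inequalities. If
$\delta^*\ge0$, the last bracket in each of them is at most $s\log q_0/n$, and
$s\log q_0/n\le\log p$.
\end{proof}

\begin{rmk}
Suppose that $p$ splits totally and that $S$ is the set of all primes above it, so
that $s\log q_0=n\log p$. For balls of size $O(d\lambda)$, where
$\lambda=(1-\delta^*)\log p\ge1$, Theorems~\ref{thm:main} and~\ref{thm:converse}
agree up to $O(1/\log p)$, uniformly in $d$ and $p$. In the additive case,
Theorem~\ref{thm:converse} shows that the exponent $\frac12$ found in~\cite{MP}
cannot be lowered by any choice of ball.
\end{rmk}

\begin{rmk}
The lower bound is on the characteristic and not on $q_0$, so larger residue fields
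do not help. It comes entirely from the archimedean constant $\kappa$ of
Proposition~\ref{prop:weyl}. This explains why no such threshold appears over
function fields.
\end{rmk}

\end{document}
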